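# Instability of the data distribution in drifting generative models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drifting models train a one-step generator by moving its outputs along the difference of two mean-shift fields, one computed from the data and one from the model. The data distribution is an equilibrium of this dynamics, but whether it is always an attracting one has remained open. We show that it is not. For the Gaussian and Laplace kernels, in every dimension and at every bandwidth, a dense set of smooth target densities consists of unstable equilibria. For these targets the flow can increase the Wasserstein, Hellinger and smoothed Kullback–Leibler divergences, starting arbitrarily close to the target. Moreover, convergence fails for a generic initial generator, and for almost every generator drawn from a Gaussian measure with full support. This last result is unconditional for the Laplace kernel on the line and for both kernels on the torus. In the remaining Euclidean cases it applies to runs satisfying a tail condition, which covers all bounded runs.

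## 1 Introduction

Drifting models were introduced by Deng et al. (2026) to move the iterative computation of diffusion models from sampling time to training time. Let $k$ be a kernel, and for a probability law $q$ on $\mathbb R^d$ define
$$K_q(x)=\int k(x,y)\,q(dy),\qquad m_q(x)=\frac{1}{K_q(x)}\int y\,k(x,y)\,q(dy).$$
Given a target law $p$, the *drifting field* is $V_q=m_p-m_q$. A generator $X$ maps a latent variable $\omega$ to $\mathbb R^d$. In the idealization with infinite data, unrestricted generators and continuous time, it evolves by
$$\partial_tX_t(\omega)=V_{q_t}(X_t(\omega)),\qquad q_t=\text{law of }X_t. \tag{1}$$
The two standard kernels are
$$\text{(G)}\quad k(x,y)=e^{-|x-y|^2/2},\qquad\qquad \text{(L)}\quad k(x,y)=e^{-|x-y|}.$$
Other bandwidths reduce to these by rescaling space. Deng et al. (2026) use (L). Under (G), $V_q$ is the difference between the scores of the smoothed target and the smoothed model, and (1) is the score-difference flow of Weber (2023).

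Three questions about (1) have received attention. The first is identifiability, namely whether $V_q\equiv0$ forces $q=p$. Positive answers were given by Lai et al. (2026), Turan and Ovsjanikov (2026), and Lee and Chun (2026).

The second is whether the flow decreases a divergence. Cao et al. (2026) argued that it dissipates the Kullback–Leibler (KL) divergence between the smoothed laws. Gretton et al. (2026) showed that the gradient flow of that divergence has a different velocity, so that the dissipation claim is not established. Franz et al. (2026) showed that $V_q$ is in general not conservative. Neither observation excludes a Lyapunov functional.

The third question, on which the method ultimately rests, is whether $q_t\to p$. Atoms of $q_0$ persist, so this has to be asked for typical initializations. Fourier analyses of the linearized equation predict that perturbations decay, slowly at high frequencies (Turan and Ovsjanikov, 2026; Brown et al., 2026). Balasubramanian (2026) studies finite-particle rates. Stéphanovitch and Aamari (2026) prove that a fixed bandwidth admits no uniform exponential rate over natural classes of smooth targets. To our knowledge, the known obstructions concern the speed of convergence rather than convergence itself.

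We answer the second and third questions in the negative. Our contributions are as follows.

(i) For both kernels and all $d\ge1$, we construct smooth targets at which the linearization of (1) has an exponentially growing mode. Such targets are dense in the $W_2$ distance.

(ii) For every such target, convergence occurs only from a meagre and Gaussian-null set of generators. This holds without further assumptions for (L) on the line and for both kernels on the torus. In the other Euclidean cases we prove it only for runs whose tails remain controlled.

(iii) For both kernels and all $d$, with no condition on the run, the flow is not a descent method for any divergence with minimal continuity properties.

Avoidance of unstable equilibria is classical in finite dimensions (see Lee et al., 2019), and Kim and Suzuki (2024) develop a version for Wasserstein gradient flows. Here the flow has no gradient structure, the kernel (L) is not differentiable, and the law may converge although the generator does not. We handle this by attaching to each generator an indefinite quadratic form, following the Lyapunov–Chetaev method (Daleckii and Krein, 1974). The passage from a cone condition to a null set is a standard device in the theory of Gaussian null sets (Phelps, 1978).

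**Paper organization.** Section 2 sets up the flow and its linearization. Section 3 presents the unstable targets, and Section 4 their consequences for the nonlinear flow. Section 5 treats periodic data and multiple bandwidths, and Section 6 lists open questions. The key results are proved in Section 7 and the others in the Appendices.

**Notation.** $W_s$ is the Wasserstein distance of order $s$, and $T_\#q$ is the image of $q$ under $T$. The relation $\succeq$ is the order on self-adjoint operators, and HS stands for Hilbert–Schmidt. The constant $C$ may change from line to line.

## 2 Background

The latent space is a compact metric space $\Omega$ with a probability measure $\nu$ of full support. Generators belong to $E=C(\Omega;\mathbb R^d)$, with norm $\|\cdot\|_\infty$. We write $\|\cdot\|$ for the norm of $\mathcal H=L^2(\nu;\mathbb R^d)$, and put
$$q_X=X_\#\nu,\qquad F(X)=V_{q_X}\circ X.$$

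We use the following space of laws $\mathcal P$, and always assume $p\in\mathcal P$.

- Under (G), $\mathcal X$ is the closed ball of an arbitrary fixed radius $R$, $w\equiv1$, and $\mathcal P$ consists of all laws on $\mathcal X$.
- Under (L), $\mathcal X=\mathbb R^d$, $w(x)=(1+|x|)e^{|x|}$, and $\mathcal P$ consists of the laws with $\int w\,dq<\infty$.

We equip $\mathcal P$ with the metric
$$D(q,r)=W_1(q,r)+\Big|\int w\,dq-\int w\,dr\Big|.$$
Convergence in $D$ means weak convergence together with uniform integrability of $w$. Under (G) we call every law *regular*. Under (L) a law is regular if it has no atoms.

The map $F$ is Lipschitz on bounded subsets of $E$, and $\|F(X)\|_\infty\le\sup|m_p|+\|X\|_\infty$. The supremum is finite; for (L), see the proof of Lemma 2.1. Hence (1) defines a global flow $\Phi_t$ of locally Lipschitz homeomorphisms of $E$. Each $q_t$ is the image of $q_0$ under a homeomorphism of $\mathbb R^d$, so atoms are neither created nor destroyed.

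With the convention $\nabla k(x,x)=0$, define the matrices
$$B_q(x,y)=\frac{k(x,y)I+(y-m_q(x))\nabla_yk(x,y)^{\top}}{K_q(x)},\qquad J_q(x)=\int\frac{(y-m_q(x))\nabla_xk(x,y)^{\top}}{K_q(x)}\,q(dy). \tag{2}$$
The function $m_q$ is locally Lipschitz, with derivative $J_q$ at every point that is not an atom of $q$.

**Definition 2.1.** A regular law $p$ is *unstable* if the HS operator
$$A_p\xi(x)=\int B_p(x,y)\xi(y)\,p(dy)$$
on $L^2(p;\mathbb R^d)$ has a complex eigenvalue with negative real part.

**Rationale of the definition.** If the points of $p$ are displaced by a small vector field $\xi$, then $\dot\xi=-A_p\xi$ to first order. The next two lemmas make this precise. In both, the underlying probability spaces may depend on $n$.

**Lemma 2.1.** *Let $q_n\to r$ in $(\mathcal P,D)$, with $r$ regular.*

*(a) The functions $m_r$ and $J_r$ are bounded and continuous on $\mathcal X$. Moreover, $m_{q_n}\to m_r$ and $J_{q_n}\to J_r$ uniformly on $\mathcal X$.*

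*(b) Let $U_n,U_n',Z_n$ be random vectors whose laws tend to $r$ in $(\mathcal P,D)$, and suppose that $U_n-Z_n$ and $U_n'-Z_n$ tend to zero in probability. Then*
$$\iint\big|B_{q_n}(U_n(\omega),U'_n(\omega'))-B_r(Z_n(\omega),Z_n(\omega'))\big|^2\,\nu_n(d\omega)\,\nu_n(d\omega')\to0 .$$

Let $A_{r,X}$ be the operator on $\mathcal H$ with kernel $B_r(X(\omega),X(\omega'))$, and set
$$\mathcal L_{r,X}\xi=(J_p-J_r)(X)\,\xi-A_{r,X}\xi .$$

**Lemma 2.2.** *Let $X_n,Y_n$ be generators whose laws tend in $(\mathcal P,D)$ to $r$, where $p$ and $r$ are regular. Let $\xi_n=Y_n-X_n$ satisfy $\|\xi_n\|\to0$. Assume either that $r=p$, or that $\|X_n\|_\infty$ is bounded and $\|\xi_n\|_\infty\to0$. Then*
$$\|F(Y_n)-F(X_n)-\mathcal L_{r,X_n}\xi_n\|=o(\|\xi_n\|).$$

**Definition 2.2.** A subset of $E$ is *negligible* if it is meagre and has outer measure zero under every Gaussian measure on $E$ with full support.

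We use two standard facts.

- (F.1) If compact operators $A_n$ converge in norm to $A$, then every non-zero eigenvalue of $A$ is a limit of eigenvalues of $A_n$ (Kato, 1976, Chapter IV).
- (F.2) A Gaussian measure with full support on a separable Banach space is equivalent to its translate by any vector in a certain dense subspace, its Cameron–Martin space (Bogachev, 1998).

## 3 Unstable targets

**Theorem 3.1.** *Let $d\ge1$ and let the kernel be (G) or (L).*

*(i) The unstable laws form a non-empty, relatively open subset of the regular laws in $(\mathcal P,D)$. Under (G) we take $R\geq5$.*

*(ii) Unstable laws with a compactly supported $C^\infty$ density are $W_2$-dense among all laws with finite second moment.*

**Remarks.**

(i) Under (G), the basic example has heavy atoms at $\pm4$ and light atoms at $\pm1$. Shift both light atoms to the right. The left one then gains weight in the average $m_q(1)$. Since that average is close to $4$, it decreases, and $V_q(1)$ becomes positive. Similarly $V_q(-1)$ becomes positive, so the field amplifies the shift.

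(ii) By openness, there are unstable densities that are positive throughout the interior of a ball and vanish outside it. Under (L) there are also unstable finite mixtures of normal densities.

(iii) This cannot happen for the Wasserstein gradient flow of a smooth discrepancy, such as the flow of Arbel et al. (2019). There the corresponding operator is a Hessian at a minimum.

## 4 Failure of convergence

### 4.1 General dimension

Linear instability alone does not prevent a run from leaving the target and returning later. To exclude this for typical runs, we encode the instability in a quadratic form with a smooth kernel.

**Lemma 4.1.** *Let $p$ be unstable. There are $\gamma>0$, a vector field $g\in C_c^\infty$, and a matrix kernel $H\in C_c^\infty$ with $H(x,y)=H(y,x)^\top$, such that the operator $S=H-I$ on $L^2(p;\mathbb R^d)$ satisfies*
$$\langle g,Sg\rangle>0,\qquad -(SA_p+A_p^*S)-2\gamma S\succeq\tfrac\gamma2I .$$

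**Theorem 4.1.** *Let $p$ be unstable. There is $\delta>0$, independent of the latent space, for which the following set is negligible:*
$$\{X_0\in E:\ q_0\text{ is regular, and for all large }t\text{ we have }q_t\in\mathcal P\text{ and }D(q_t,p)\le\delta\}.$$

Under (G), call a run *tame* if $\sup_t\|X_t\|_\infty<\infty$. Under (L), call it tame if it satisfies the weaker condition
$$\lim_{b\to\infty}\limsup_{t\to\infty}\int_{|y|>b}w\,dq_t=0.$$
For a tame run, weak convergence to $p$ implies convergence in $D$, for some integer $R$ in case (G). It also implies that $q_0$ is regular, because atoms persist. Taking a countable union over $R$ gives the following.

**Corollary 4.1.** *If $p$ is unstable, the initial generators whose run is tame and satisfies $q_t\to p$ weakly form a negligible set.*

**Remarks.**

(i) The Gaussian measure may have any mean and arbitrarily small covariance. Thus the result covers a small random perturbation of a generator that reproduces $p$ exactly.

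(ii) Under (G), taking $\Omega=\{1,\dots,N\}$ gives the $N$-particle system. For Lebesgue-almost every initial configuration, a run that stays in the ball of radius $R$ has $\limsup_tW_1(q_t,p)\ge\delta$. This error does not decrease with $N$.

### 4.2 The Laplace kernel on the line

In this case the dynamics controls its own tails.

**Theorem 4.2.** *Let $d=1$, let the kernel be (L), and let $p$ be unstable. Then $\{X_0\in E:q_t\to p\text{ weakly}\}$ is negligible.*

In particular, there is a finite mixture of normal densities that drifting fails to learn from almost every initialization.

### 4.3 Absence of a Lyapunov functional

**Theorem 4.3.** *Let $p$ be unstable and compactly supported, and let $g$ be as in Lemma 4.1. There are a closed ball $\mathcal B$ and $\epsilon_0>0$ with the following property. For every small $s>0$, the solution started at $q_0^s=(\mathrm{id}+sg)_\#p$ reaches a law $q_T$ supported in $\mathcal B$ with $W_1(q_T,p)\ge\epsilon_0$.*

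*Consequently, let $\mathcal D\ge0$ be a weakly lower semicontinuous functional that is positive at every $q\ne p$ and satisfies $\mathcal D(q_0^s)\to0$. Then $\mathcal D(q_T)>\mathcal D(q_0^s)$ for small $s$.*

When $p$ has a smooth density, $q_0^s\to p$ in $C^\infty$. The theorem therefore applies to the Wasserstein, total variation and Hellinger distances. It also applies to the KL divergence between the Gaussian-smoothed laws, so the dissipation property discussed in Section 1 is false in general.

## 5 Non-standard settings

### 5.1 Periodic data

On the torus $\mathbb R^d/\ell\mathbb Z^d$, we read laws modulo the lattice and compute $m_q$ from the periodic extension of $q$. No tail condition is then needed.

**Proposition 5.1.** *For either kernel, every $d\ge1$ and every sufficiently large $\ell$, there is a smooth, strictly positive density $p$ on the torus such that $\{X_0\in E:q_t\to p\text{ weakly}\}$ is negligible.*

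Equivalently, this holds on the unit torus at every sufficiently small bandwidth.

### 5.2 Several bandwidths

Adding up the fields of finitely many bandwidths does not remove the problem.

**Proposition 5.2.** *Let $V=\sum_{i=1}^nc_iV^{\tau_i}$, where $c_i>0$ and $V^{\tau}$ is the drifting field of the kernel $e^{-|x-y|/\tau}$. Put $A_p=\sum_ic_iA_p^{\tau_i}$ and $w(x)=(1+|x|)e^{|x|/\min_i\tau_i}$. Then Theorems 3.1 and 4.1–4.3 remain true.*

## 6 Summaries and discussions

Although the drifting field identifies the data distribution, it need not lead to it. A rare component between two dominant ones can make the target unstable. Several questions remain.

- Can tameness be removed from Corollary 4.1 under (G), or under (L) when $d\ge2$? We have not excluded weak convergence accompanied by a vanishing amount of mass escaping to infinity.
- Which targets are stable? Our examples are multimodal, and we do not know whether a log-concave target can be unstable.
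- Our results concern the idealized flow (1). Implementations use a parametric network, a feature map and an additional batch normalization. Does the instability survive these modifications?

## 7 Proofs of key results

**PROOF OF THEOREM 3.1.** We proceed in five steps.

**Step 1: Openness.** Let $p_n\to p$ be regular laws. Choose random vectors $Z_n\to Z$ almost surely, with laws $p_n$ and $p$. By Lemma 2.1(b), $A_{p_n,Z_n}\to A_{p,Z}$ in norm. If $\iota$ is the isometry $\xi\mapsto\xi\circ Z$, then $A_{p,Z}=\iota A_p\iota^*$. So $A_{p,Z}$ and $A_p$ have the same non-zero eigenvalues, and likewise for $p_n$. Openness follows from (F.1).

In the next two steps $d=1$ and $p$ is symmetric. Then $B_p(-x,-y)=B_p(x,y)$, so $A_p$ preserves even functions.

**Step 2: The kernel (G).** Let
$$p=\epsilon(\delta_{-1}+\delta_1)+(\tfrac12-\epsilon)(\delta_{-4}+\delta_4).$$
Up to positive diagonal factors on the left and right, $A_p$ acts on even functions by the matrix $(a(x,y))_{x,y\in\{1,4\}}$, where
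$$a(x,y)=e^{-(x-y)^2/2}\big[1+(y-m_p(x))(x-y)\big]+e^{-(x+y)^2/2}\big[1-(y+m_p(x))(x+y)\big].$$
As $\epsilon\to0$ we have $m_p(x)\to4\tanh4x$. In this limit
$$a(1,1)=1-e^{-2}(1+8\tanh4)<-0.2,\quad a(4,4)>0.99,\quad|a(1,4)|<0.02,\quad|a(4,1)|<0.1 .$$
The determinant is thus negative for small $\epsilon>0$, and $A_p$ has a negative eigenvalue.

**Step 3: The kernel (L).** Here $p$ must have no atoms. Multiplying $p$ by a constant does not change $A_p$, so we omit the normalization. For large $M$ and $u\in[0,1]$, put
$$x_1(u)=1+u/M,\qquad x_2(u)=M+u/M,\qquad \pi_1=e^{-M},\qquad\pi_2=1.$$
Let $p$ spread mass $\pi_j$ uniformly over each of the two intervals $\pm x_j([0,1])$. Represent an even function $\xi$ by $(\xi\circ x_1,\xi\circ x_2)\in L^2[0,1]^2$. Then $A_p$ has block kernels
$$A_{ij}(u,v)=\pi_j\big[B_p(x_i(u),x_j(v))+B_p(x_i(u),-x_j(v))\big],$$
where
$$B_p(x,y)=\frac{e^{-|x-y|}}{K_p(x)}\big[1+(y-m_p(x))\operatorname{sign}(x-y)\big].$$

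Let $c_0=e+e^{-1}+1+e^{-2}$. As $M\to\infty$, uniformly in $u$,
$$e^MK_p(x_1)\to c_0,\qquad \frac{m_p(x_1)}M\to\frac{e-e^{-1}}{c_0},\qquad K_p(x_2)\to1,\qquad m_p(x_2)=M+O(1).$$
It follows that $A_{22}=O(1)$, $A_{12}=O(M)$ and $A_{21}=O(Me^{-2M})$. Also, uniformly in $u$ and $v$,
$$M^{-1}A_{11}(u,v)\to A_0(u,v):=-\kappa\big[\operatorname{sign}(u-v)+e^{-2}\big],\qquad\kappa=\frac{e-e^{-1}}{c_0^2}.$$
Conjugation by $\operatorname{diag}(1,M)$ divides $A_{12}$ by $M$ and multiplies $A_{21}$ by $M$. After this conjugation, $M^{-1}A_p\to A_0\oplus0$ in norm.

For complex $\theta\ne0$,
$$\int_0^1A_0(u,v)e^{\theta v}dv=-\frac\kappa\theta\Big[2e^{\theta u}-1-e^\theta+e^{-2}(e^\theta-1)\Big].$$
The constant term vanishes when $e^\theta=-\coth1$. Take $\theta=\log\coth1+i\pi$, which has positive real part. Then $-2\kappa/\theta$ is an eigenvalue of $A_0$ with negative real part. By (F.1), $p$ is unstable for large $M$.

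**Step 4: Smooth examples in every dimension.** Place the law from Step 2 or 3 on the first coordinate axis of $\mathbb R^d$. On vector fields parallel to that axis, $A_p$ is the one-dimensional operator. So this law is unstable. Mollifying it and using Step 1 gives an unstable density $p_*\in C_c^\infty(\mathbb R^d)$.

**Step 5: Density.** It suffices to approximate a density $p_0\in C_c^\infty$. Put
$$p_M=(1-M^{-3})p_0+M^{-3}p_*(\cdot-Me_1).$$
Then $W_2(p_M,p_0)\to0$. Identify $L^2(p_M)$ with $L^2(p_0)\oplus L^2(p_*)$ by restriction and translation. Between the two pieces, $k$ and $\nabla k$ are $O(e^{-M})$, whereas distances and ratios of masses are polynomial in $M$. Hence the off-diagonal blocks of $A_{p_M}$ tend to zero. So do the relative contribution of either piece to $K_{p_M}$ on the other piece, and its contribution to $m_{p_M}$ there. Thus $A_{p_M}\to A_{p_0}\oplus A_{p_*}$ in norm, and (F.1) completes the proof. ∎

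**PROOF OF THEOREM 4.1.** Take $\gamma,g,H$ from Lemma 4.1. Let $H_X$ be the operator on $\mathcal H$ with kernel $H(X(\omega),X(\omega'))$, and put
$$S_X=H_X-I,\qquad Q_X(\xi)=\langle\xi,S_X\xi\rangle,\qquad\mathcal N_\delta=\{X\in E:q_X\in\mathcal P,\ D(q_X,p)\le\delta\}.$$
The set $\mathcal N_\delta$ is closed, and $\|S_X\|\le C$ for all $X$. By Lemma 2.1(a), $\|F\|_\infty\le\varepsilon(\delta)$ on $\mathcal N_\delta$, where $\varepsilon(\delta)\to0$ as $\delta\to0$.

**Step 1: Growth of the quadratic form.** We first claim that for small $\delta$, all $X\in\mathcal N_\delta$ and all $\xi\in\mathcal H$,
$$Q_X(g\circ X)>0,\qquad-2\langle S_X\xi,A_{p,X}\xi\rangle\ge2\gamma Q_X(\xi)+\tfrac\gamma3\|\xi\|^2. \tag{3}$$
The first inequality holds because $Q_X(g\circ X)$ is a weakly continuous function of $q_X$.

For the second, consider a random vector $Z$ with law exactly $p$. The inequality holds for $Z$ with $\gamma/2$ in place of $\gamma/3$. Indeed, on functions of $Z$ this is Lemma 4.1, and on their orthogonal complement $A_{p,Z}=A_{p,Z}^*=0$ and $S_Z=-I$.

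Now let $q_{X_n}\to p$, on arbitrary latent spaces. After enlarging these spaces, choose $Z_n$ with law $p$ and $\mathbb E|X_n-Z_n|\to0$. Then $H_{X_n}-H_{Z_n}\to0$ in norm, and $A_{p,X_n}-A_{p,Z_n}\to0$ by Lemma 2.1(b). So the inequality holds for large $n$ on the enlarged spaces, and hence on the original ones. This proves (3).

Let $X_t,Y_t$ be two solutions, and put $\xi_t=Y_t-X_t$ and $Q(t)=Q_{X_t}(\xi_t)$. Since $\nabla H$ is bounded,
$$\dot Q=2\langle S_X\xi,F(Y)-F(X)\rangle+O\big(\|F(X)\|_\infty\|\xi\|^2\big). \tag{4}$$
Combine (3), (4) and Lemma 2.2 with $r=p$. For all sufficiently small $\rho$ and $\delta$, we obtain
$$\dot Q\ge2\gamma Q+\tfrac\gamma4\|\xi\|^2\qquad\text{if }X,Y\in\mathcal N_\delta\text{ and }\|\xi\|\le\rho. \tag{5}$$
Under the same conditions, (4) also gives $\dot Q\le C\varepsilon(\delta)(\rho+\rho^2)$. Having fixed $\rho$, decrease $\delta$ until this bound is less than $\gamma\rho^2/4$. Then (5) implies
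$$Q_X(\xi)<0\qquad\text{if }X,Y\in\mathcal N_\delta\text{ and }\|\xi\|=\rho. \tag{6}$$
None of these choices depends on the latent space.

**Step 2: A cone condition.** Let $\Sigma$ be the closed set of generators whose forward orbit stays in $\mathcal N_\delta$. We claim that
$$X,Y\in\Sigma,\quad\|Y-X\|<\rho\quad\Longrightarrow\quad Q_X(Y-X)\le0. \tag{7}$$
Suppose instead that $Q(0)>0$. By (5), $Q(t)\ge e^{2\gamma t}Q(0)$ as long as $\|\xi_t\|\le\rho$. By (6), $\|\xi_t\|$ therefore never reaches $\rho$. Hence $Q(t)\to\infty$, which contradicts $Q(t)\le C\rho^2$.

The set in the theorem is contained in the union, over $T\in\mathbb N$, of the closed sets $\Sigma_T=\Phi_T^{-1}(\Sigma)$. If $X\in\Sigma$, then (3) and (7) show that $X+s\,g\circ X\notin\Sigma$ for small $s>0$. So $\Sigma$ is nowhere dense, and so is each $\Sigma_T$. This proves meagreness.

**Step 3: Differentiability of the flow.** Let $X$ have a regular law, and put $X_t=\Phi_t(X)$. All the laws $q_t$ are regular. Under (G), we apply the lemmas in this step with a ball large enough to contain the orbits considered. By Lemma 2.1, $\mathcal L_t=\mathcal L_{q_t,X_t}$ is norm-continuous in $t$. The equation $\dot\zeta=\mathcal L_t\zeta$ therefore has a bounded invertible solution operator $\Gamma_T$ on $\mathcal H$.

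For $v\in E$, put $\zeta_t^s=(\Phi_t(X+sv)-X_t)/s$. These quotients are bounded in $E$ for $t\le T$ and $0<s\le1$. By Lemma 2.2, $\dot\zeta^s_t-\mathcal L_t\zeta^s_t\to0$ in $\mathcal H$ for each $t$ as $s\to0$. This error is also uniformly bounded. Dominated convergence and Gronwall's inequality give
$$\frac{\Phi_T(X+sv)-\Phi_T(X)}s\to\Gamma_Tv\quad\text{in }\mathcal H. \tag{8}$$

**Step 4: Gaussian measure zero.** Fix a Gaussian measure with full support. By (F.2), there is a sequence $(v_j)$ in its Cameron–Martin space that is dense in $E$.

Let $X\in\Sigma_T$ have a regular law. The set $\{v\in E:Q_{X_T}(\Gamma_Tv)>0\}$ is open. It is non-empty by (3), since $\Gamma_TE$ is dense in $\mathcal H$. So it contains some $v_j$. By (7) and (8), there is then an integer $l$ such that $X$ belongs to
$$N_{T,j,l}=\Sigma_T\setminus\bigcup_{0<s\le1/l}(\Sigma_T-sv_j).$$
This set is Borel, because the union over any compact range of $s$ is closed. Its translates by $sv_j$, for $0\le s\le1/l$, are pairwise disjoint. If it had positive measure, then by (F.2) so would each of these uncountably many translates, which is impossible. A countable union over $T,j,l$ completes the proof. ∎

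**PROOF OF THEOREM 4.2.** By Corollary 4.1, it suffices to show that every run with $q_t\to p$ weakly is tame. The laws in such a run have no atoms. We treat the right tail; the left tail is symmetric.

**Step 1: A restoring force.** Put $z=\int e^y\,dp$ and $c=z^{-1}\int ye^y\,dp$. For $x>0$, the function $\tilde k_x(y)=e^xk(x,y)$ is at most $e^y$, with equality when $y\le x$. Hence $m_p(x)\to c$ as $x\to\infty$.

Fix $0<\eta\le1/12$. Choose $b\ge|c|+1$ so large that $m_p\le c+\eta$ on $(b,\infty)$ and
$$\Big|\int_{y\le b}(y-c)e^y\,dp\Big|<\eta\int_{y\le b}e^y\,dp.$$
For $x>b$ we have $m_{q_t}(x)-c=(n_0+n_1)/(z_0+z_1)$, where
$$n_0=\int_{y\le b}(y-c)e^ydq_t,\quad z_0=\int_{y\le b}e^ydq_t,\quad n_1=\int_{y>b}(y-c)\tilde k_x\,dq_t,\quad z_1=\int_{y>b}\tilde k_x\,dq_t .$$
By weak convergence, $|n_0|\le\eta z_0$ and $z_0\le2z$ for large $t$. Also $n_1\ge z_1$, since $b-c\ge1$. Therefore
$$V_{q_t}(x)\le2\eta-\frac{n_1(x)}{2z+n_1(x)}\qquad(x>b). \tag{9}$$

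**Step 2: Decay of the tail.** Let $\psi(y)=(y-b)_+e^y$ and $\Psi(t)=\int\psi\,dq_t$. Let $\mu$ be the measure $\psi'q_t$, and let $\bar\mu\ge\Psi(t)$ be its total mass. For $y>b$ we have $\psi'(y)\le(y-c)e^y$, so $n_1(x)\ge\mu((b,x])$. The law $q_t$ is compactly supported and has no atoms, so we may differentiate under the integral. By (9),
$$\dot\Psi=\int V_{q_t}\,d\mu\le2\eta\bar\mu-\int_0^{\bar\mu}\frac{u\,du}{2z+u}\le\bar\mu\Big(2\eta-\frac{\bar\mu}{2(2z+\bar\mu)}\Big).$$
If $\Psi\ge24\eta z$, the last fraction is at least $3\eta$, and so $\dot\Psi\le-\eta\Psi$. Thus $\limsup_t\Psi(t)\le24\eta z$. Since $w\le2\psi$ on $[2b+1,\infty)$,
$$\limsup_{t\to\infty}\int_{y>2b+1}w\,dq_t\le48\eta z .$$
As $\eta$ is arbitrary, the run is tame. ∎

## References

Arbel, M., Korba, A., Salim, A., and Gretton, A. (2019). Maximum mean discrepancy gradient flow. *NeurIPS*.

Balasubramanian, K. (2026). Finite-particle convergence rates for conservative and non-conservative drifting models. arXiv:2605.22795.

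Bogachev, V. I. (1998). *Gaussian Measures*. AMS.

Brown, D., Huang, Y., Wang, S.-H., and Wang, B. (2026). Second order drifting models. arXiv:2608.07924.

Cao, J., Wei, Z., and Liu, Y. (2026). Gradient flow drifting: generative modeling via Wasserstein gradient flows of KDE-approximated divergences. arXiv:2603.10592.

Daleckii, Ju. L. and Krein, M. G. (1974). *Stability of Solutions of Differential Equations in Banach Space*. AMS.

Deng, M., Li, H., Li, T., Du, Y., and He, K. (2026). Generative modeling via drifting. arXiv:2602.04770.

Franz, L. T., Hoffmann, S., Weiland, T., Schölkopf, B., and Martius, G. (2026). Drifting fields are not conservative. arXiv:2604.06333.

Gretton, A., Wenliang, L. K., Galashov, A., Thornton, J., De Bortoli, V., and Doucet, A. (2026). On the Wasserstein gradient flow interpretation of drifting models. arXiv:2605.05118.

Kato, T. (1976). *Perturbation Theory for Linear Operators*, 2nd ed. Springer.

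Kim, J. and Suzuki, T. (2024). Transformers learn nonlinear features in context: nonconvex mean-field dynamics on the attention landscape. arXiv:2402.01258.

Lai, C.-H., et al. (2026). A unified view of score-based and drifting models. arXiv:2603.07514.

Lee, H. and Chun, H. (2026). Identifiability and stability of generative drifting in the companion-elliptic kernel family. arXiv:2604.24196.

Lee, J. D., Panageas, I., Piliouras, G., Simchowitz, M., Jordan, M. I., and Recht, B. (2019). First-order methods almost always avoid strict saddle points. *Mathematical Programming*, 176.

Phelps, R. R. (1978). Gaussian null sets and differentiability of Lipschitz map on Banach spaces. *Pacific Journal of Mathematics*, 77.

Stéphanovitch, A. and Aamari, E. (2026). Convergence rates for generative drifting flows: fixed-scale obstructions and multihead acceleration. arXiv:2609.15193.

Turan, E. and Ovsjanikov, M. (2026). Generative drifting is secretly score matching: a spectral and variational perspective. Preprint.

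Weber, R. M. (2023). The score-difference flow for implicit generative modeling. *Transactions on Machine Learning Research*.

## Appendix A

This appendix contains the proofs of the three lemmas.

**PROOF OF LEMMA 2.1.** (a) Under (G), all the integrands defining $m_q$ and $J_q$ are Lipschitz on $\mathcal X\times\mathcal X$, and $K_q\ge e^{-2R^2}$. This gives the claim.

Under (L), multiply numerators and denominators by $e^{|x|}$. This replaces $k$ by $\tilde k_x(y)=e^{|x|-|x-y|}$, which lies between $e^{-|y|}$ and $e^{|y|}$. The denominators are then bounded below, uniformly in $x$ and $n$. The integrands are $\tilde k_x(y)$, $y\tilde k_x(y)$, and their products with $(y-x)/|y-x|$. All are bounded by $w(y)$. This proves boundedness. Continuity follows by dominated convergence, since $r$ has no atoms.

To prove uniform convergence, uniform integrability lets us cut the integrands off smoothly outside a large ball. We also cut them off smoothly within distance $2\epsilon$ of $x$. The resulting functions are Lipschitz in $y$, uniformly in $x$, so their integrals converge uniformly. The error from the second cut-off is controlled by
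$$\sup_xq_n\{|y-x|\le2\epsilon\}\le\sup_xr\{|y-x|\le3\epsilon\}+W_1(q_n,r)/\epsilon .$$
Let $n\to\infty$ and then $\epsilon\to0$. The bound tends to zero because $r$ has no atoms.

(b) We claim that $|B_{q_n}(x,y)|^2\le Cw(x)w(y)$, and likewise for $B_r$. Under (G) this is clear. Under (L), part (a) gives $|B_{q_n}(x,y)|\le C(1+|y|)\tilde k_x(y)$, which is at most $Cw(y)$. It is also at most $Cw(x)$, because $1+|y|\le(1+|x|)e^{|x-y|}$. This proves the claim, and shows that $A_r$ is HS.

By (a), $B_{q_n}(x_n,y_n)\to B_r(x,y)$ whenever $(x_n,y_n)\to(x,y)$, provided $x\ne y$ in case (L). In that case the diagonal is $r\otimes r$-null. By the Skorokhod representation, the integrand in (b) therefore tends to zero in probability. By the claim, it is dominated by a sum of two products of independent, uniformly integrable variables. It is thus uniformly integrable, and its integral tends to zero. ∎

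**PROOF OF LEMMA 2.2.** Dropping the index $n$, write
$$F(Y)-F(X)=\big[V_{q_X}(Y)-V_{q_X}(X)\big]-\big[m_{q_Y}(Y)-m_{q_X}(Y)\big].$$

For the first bracket, use $V_{q_X}=(m_p-m_r)+(m_r-m_{q_X})$. By Lemma 2.1(a), the second summand has Lipschitz constant $o(1)$ on the convex set $\mathcal X$. The first summand vanishes if $r=p$, and is $C^1$ in general. Under either hypothesis, the first bracket is therefore $(J_p-J_r)(X)\xi+o(\|\xi\|)$ in $\mathcal H$.

For the second bracket, let $q^s$ be the law of $X^s=X+s\xi$. The function $s\mapsto k(x,X^s(\omega'))$ is Lipschitz, with derivative $\nabla_yk\cdot\xi(\omega')$ for almost every $s$. Hence
$$m_{q_Y}(x)-m_{q_X}(x)=\int_0^1\!\!\int B_{q^s}(x,X^s(\omega'))\,\xi(\omega')\,\nu(d\omega')\,ds .$$
Since $w(X^s)\le w(X)+w(Y)$, we have $q^{s_n}\to r$ in $D$ for every sequence $s_n\in[0,1]$. By Lemma 2.1(b), the operator with kernel $B_{q^s}(Y(\omega),X^s(\omega'))$ is within $o(1)$ of $A_{r,X}$ in HS norm, uniformly in $s$. So the second bracket is $A_{r,X}\xi+o(\|\xi\|)$. ∎

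**PROOF OF LEMMA 4.1.** Write $A=A_p$. Its spectrum is countable and can accumulate only at zero. We can thus choose $\gamma>0$ such that $G=-A-\gamma I$ has spectrum in the open right half-plane and none on the imaginary axis. Let $P_+$ be the Riesz projection for the right half-plane, and let $P_-=I-P_+$. The projection $P_+$ is real, non-zero and of finite rank. Define
$$S_0=2\gamma\int_{-\infty}^0(e^{tG}P_+)^*e^{tG}P_+\,dt-2\gamma\int_0^\infty(e^{tG}P_-)^*e^{tG}P_-\,dt .$$
Both integrands decay exponentially in norm, and $S_0$ is positive definite on the range of $P_+$. Integrating the derivatives of the integrands gives
$$-(S_0A+A^*S_0)-2\gamma S_0=S_0G+G^*S_0=2\gamma(P_+^*P_++P_-^*P_-)\succeq\gamma I .$$
The operator $P_+^*P_++P_-^*P_-$ differs from $I$ by an operator of finite rank, and $A$ is HS. The displayed identity therefore shows that $S_0+I$ is HS. Approximate its kernel in $L^2(p\otimes p)$ by a symmetric kernel $H\in C_c^\infty$. Approximate a non-zero vector in the range of $P_+$ by $g\in C_c^\infty$. Sufficiently close approximations satisfy both inequalities. ∎

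## Appendix B

This appendix contains the remaining proofs.

**PROOF OF THEOREM 4.3.** Let $\mathcal B$ be a closed centred ball containing the unit neighbourhood of $\operatorname{supp}p$. Under (G), take $\mathcal X=\mathcal B$. Let $\Omega=\operatorname{supp}p$ and $\nu=p$. Then $X=\mathrm{id}$ is a stationary solution. Let $Y_0=X+sg$, and use the notation of the proof of Theorem 4.1, so that $Q(0)>0$.

Let $T$ be the first time at which
$$\|\xi_t\|=\rho,\qquad\text{or}\qquad\|\xi_t\|_\infty=1,\qquad\text{or}\qquad D(q_{Y_t},p)=\delta.$$
For small $s$ we have $T>0$. By (5), $T$ is finite, and by (6) the first alternative does not occur. Integrating (5) gives
$$\frac\gamma4\int_0^Te^{2\gamma(T-t)}\|\xi_t\|^2dt\le Q(T)\le C\rho^2 .$$
By the Cauchy–Schwarz inequality, $\int_0^T\|\xi_t\|\,dt\le C\rho$.

For laws $q$ on $\mathcal B$ we have $\sup_{\mathcal B}|V_q|\le CW_1(q,p)$. Hence $\|\dot\xi_t\|_\infty\le C\|\xi_t\|$, and
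$$\|\xi_T\|_\infty\le s\|g\|_\infty+C\rho,$$
with $C$ independent of $\rho$ and $\delta$. If $\rho$ was chosen small enough, this excludes the second alternative for small $s$. So $D(q_{Y_T},p)=\delta$. Since $D\le CW_1$ for laws on $\mathcal B$, the first assertion follows.

Finally, $\mathcal D$ has a positive infimum on the weakly compact set of laws on $\mathcal B$ with $W_1(q,p)\ge\epsilon_0$. This gives the second assertion. ∎

**PROOF OF PROPOSITION 5.1.** In the periodic setting, $m_q(x)-x$, $V_q$ and $J_q$ are periodic. The kernel $B_q(x,y)$ becomes the sum of the expressions (2) over the points $y+\ell n$, $n\in\mathbb Z^d$, and is periodic in both variables. All the series converge uniformly on a fundamental domain, and $K_q$ is bounded below uniformly in $q$.

The proof of Lemma 2.1 therefore applies with $w\equiv1$ and with $D$ the distance $W_1$ on the torus. The only change is that $m_r(x)-x$, rather than $m_r$, is bounded. The proofs of Lemmas 2.2 and 4.1 and of Theorem 4.1 then apply with $H$ and $g$ periodic. Since $D$ now metrizes weak convergence, the conclusion holds for every unstable law on the torus.

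To find such a law, take $p_*$ from Step 4 of the proof of Theorem 3.1. On its support, the terms with $n\ne0$ tend to zero uniformly as $\ell\to\infty$. By (F.1), $p_*$ is unstable on the torus for large $\ell$. By Step 1 of that proof, it remains unstable after mixing it with a small multiple of the uniform law. ∎

**PROOF OF PROPOSITION 5.2.** The new weight $w$ dominates the weight attached to each bandwidth. So Lemmas 2.1 and 2.2 hold for each summand. The arguments for openness and density, and the proofs of Theorems 4.1 and 4.3, then apply to the sum.

For existence, we may take the $\tau_i$ distinct and rescale so that the largest equals $1$. Use the law from Step 3 of the proof of Theorem 3.1. For $\tau<1$, we have $K_p(x_1)\asymp e^{-M}$ and $m_p(x_1)=O(1)$. The diagonal blocks of $A_p^\tau$ are then $O(1)$, and its off-diagonal blocks are exponentially small in $M$. These summands do not contribute to the limit of the conjugated operator $M^{-1}A_p$, which is thus a positive multiple of $A_0\oplus0$.

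For Theorem 4.2, rescale so that the smallest bandwidth equals $1$. The argument leading to (9) gives $V^{\tau_i}_{q_t}\le2\eta$ on $(b,\infty)$ for every $i$, once $b$ and $t$ are large. For the smallest bandwidth it gives (9) itself. Hence $V$ satisfies (9) up to positive constant factors in its two terms, and Step 2 of that proof applies. ∎
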